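\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\G}{\Gamma}
\newcommand{\tM}{\widetilde M}
\newcommand{\Hh}{\mathbb{H}^3}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{C})}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\title{Recurrence and Quasi-conformal Rigidity of\\ Negatively Curved Three Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hou's quasi-conformal rigidity theorem for
topologically tame $3$-manifolds with curvature $-b^2\le K\le -1$. The
conjugacy carries recurrence from the hyperbolic manifold to the manifold of
variable curvature, and rigidity follows because two explicit superharmonic
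functions must be constant. The proof also shows that the hypothesis on
Hausdorff measure in the equality case is unnecessary.
\end{abstract}

\section{Introduction}

Throughout, $(\tM,g)$ is a Hadamard $3$-manifold with sectional curvature
$-b^2\le K\le -1$, distance $d$ and ideal boundary $S_\infty$. We fix a
discrete group $\G$ of isometries of $\tM$, torsion-free and non-elementary,
with quotient $M$ and limit set $\Lambda_\G$. The \emph{critical exponent}
$D_\G>0$ is the abscissa of convergence of
$\sum_{\gamma\in\G}e^{-s\,d(x,\gamma x)}$. The group is \emph{topologically
tame} if $M$ is homeomorphic to the interior of a compact manifold, and
\emph{purely loxodromic} if it has no parabolic elements.

Two more definitions enter the statement. A homeomorphism $f$ of metric spaces
is \emph{quasi-conformal}, in the sense of \cite{Hou}, if there is $\kappa$
such that for every ball $B(p,r)$ some $r'>0$ satisfies
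\begin{equation}\label{qc}
B(fp,r')\subset f(B(p,r))\subset B(fp,\kappa r').
\end{equation}
The metrics used on $S_\infty$ are recalled in \S\ref{sec-action}. One of them
is Hamenst\"adt's metric $\eta_v$ on $S_\infty\setminus\{v(-\infty)\}$, where
$v$ is a unit tangent vector. The group $\G$ is \emph{Hausdorff-conservative}
if, for every $\eta_v$-ball $B(\xi,r)$ centered on $\Lambda_\G$, the
$D_\G$-dimensional Hausdorff measure of $B(\xi,r)\cap\Lambda_\G$ equals
$r^{D_\G}$ up to a factor bounded in terms of $v$.

The following is the main theorem of \cite{Hou} (Theorem 1.2 there).

\begin{thm}[Hou]\label{main}
Assume that $\G$ is topologically tame and purely loxodromic, and that
$\Lambda_\G=S_\infty$. Let $f:S_\infty\to S^2$ be a quasi-conformal
homeomorphism such that $\G'=f\G f^{-1}$ is a topologically tame discrete
subgroup of $\PSL$. Then $D_\G\ge D_{\G'}$, and the following are equivalent:
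\begin{enumerate}
\item[(i)] $\tM$ can be identified isometrically with $\Hh$ so that
$\G=\gamma\G'\gamma^{-1}$ for some $\gamma\in\PSL$;
\item[(ii)] $D_\G=D_{\G'}$ and $\G$ is Hausdorff-conservative.
\end{enumerate}
\end{thm}

We prove somewhat more. Call a complete connected Riemannian manifold
\emph{recurrent} if every nonnegative continuous superharmonic function on it
is constant. By a theorem of Canary, $\Hh/\G'$ is recurrent in the situation
above.

\begin{thm}\label{strong}
Assume that $\Lambda_\G=S_\infty$. Let $f:S_\infty\to S^2$ be a
quasi-conformal homeomorphism such that $\G'=f\G f^{-1}$ is a discrete
subgroup of $\PSL$ and $N=\Hh/\G'$ is recurrent. Then $D_\G\ge 2=D_{\G'}$. If
$D_\G=2$, then $f$ is the boundary map of an isometry $\tM\to\Hh$.
\end{thm}

For $b=1$, Theorem \ref{main} is a case of Sullivan's rigidity theorem
\cite{Sul81}. For closed $M$ it is a form of the entropy rigidity of
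Hamenst\"adt \cite{Ham} and Besson--Courtois--Gallot \cite{BCG}. The other
approaches to the closed case in \cite{Bou96,BK,LW,JWZ} use cocompactness, and
the only earlier proof of Theorem \ref{main} known to us is Hou's.

That proof starts from Canary's theorem and from an extension of the
Bonahon--Canary theory of ends to variable curvature
\cite[Theorem 2.4]{Hou}. It shows that the conjugacy is absolutely continuous
on almost every circular arc, and then for the Patterson--Sullivan measures.
Ergodicity on pairs of boundary points implies that cross-ratios are
preserved, and the theorems of Bourdon \cite{Bou96} and Sullivan \cite{Sul81}
finish the argument. Of these ingredients we keep only Canary's theorem, which
concerns constant curvature. The theory of ends in variable curvature is
replaced by the next result, whose proof is an averaging argument.

\begin{thm}\label{transfer}
Under the hypotheses of Theorem \ref{strong}, $M$ is recurrent.
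\end{thm}

We then apply recurrence to two functions. The first is the total mass of the
Patterson--Sullivan density. Hou already uses it to prove $D_\G\ge2$
\cite[Propositions 3.14 and 3.15]{Hou}. Our observation is that when $D_\G=2$
its constancy forces $K\equiv-1$, so no regularity theory for $f$ is needed in
variable curvature. The second function is the distance from the Beltrami
differential of $f$ to the M\"obius images of constant differentials. Its
constancy forces $f$ to be M\"obius.

Section \ref{sec-rec} states the two facts on recurrence that we quote.
Section \ref{sec-action} treats the boundary action and proves Theorem
\ref{transfer}. Section \ref{sec-one} proves the inequality (part I of the
theorems), and Section \ref{sec-two} completes the case of equality (part II).

\section{Recurrent Manifolds}\label{sec-rec}

Our sign convention is $\Delta=\operatorname{div}\nabla$, so that a $C^2$
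function $u$ is superharmonic when $\Delta u\le0$. The first fact is the
classical capacity criterion. For closed manifolds both of its conditions hold
trivially.

\begin{prop}[see {\cite[Theorem 5.1]{Gri}}]\label{capacity}
A complete connected Riemannian manifold is recurrent if and only if, for
every compact subset $A$ and every $\epsilon>0$, there is a compactly
supported Lipschitz function $\varphi$ with $\varphi=1$ on $A$ and
$\int|\nabla\varphi|^2<\epsilon$.
\end{prop}

The second is the one deep result that we use, and the only place where
tameness enters.

\begin{thm}[Canary \cite{Can}; see also {\cite[\S7]{Can2}}]\label{canary}
If $\G'\subset\PSL$ is discrete, torsion-free and topologically tame, and
$\Lambda_{\G'}=S^2$, then $\Hh/\G'$ is recurrent.
\end{thm}

\section{$\G$-action on the Boundary}\label{sec-action}

\noindent\textbf{Metrics.}
We recall some standard facts, see \cite{Bou95,BS,Ham,HI}. They apply to $\Hh$
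as well as to $\tM$. The Busemann cocycle and the Gromov product are
\begin{gather*}
B_\xi(x',x)=\lim_{z\to\xi}\bigl(d(x',z)-d(x,z)\bigr),\\
(z|w)_x=\tfrac12\bigl(d(x,z)+d(x,w)-d(z,w)\bigr).
\end{gather*}
The product extends continuously to boundary points, where
\begin{equation}\label{base}
(\xi|\zeta)_{x'}=(\xi|\zeta)_x+\tfrac12\bigl(B_\xi(x',x)+B_\zeta(x',x)\bigr).
\end{equation}
The \emph{visual metric} $\rho_x(\xi,\zeta)=e^{-(\xi|\zeta)_x}$, written $K_x$
in \cite{Hou}, satisfies
\begin{equation}\label{angle}
\sin\bigl(\tfrac12\angle_x(\xi,\zeta)\bigr)\le\rho_x(\xi,\zeta)\le1 ,
\end{equation}
with equality on the left in $\Hh$. By \eqref{base}, the cross-ratio
\[
[\xi_1,\xi_2,\zeta_1,\zeta_2]=
\frac{\rho_x(\xi_1,\zeta_1)\,\rho_x(\xi_2,\zeta_2)}
{\rho_x(\xi_1,\xi_2)\,\rho_x(\zeta_1,\zeta_2)}
\]
does not depend on $x$.

Let $v(t)$ be a unit speed geodesic, with $x=v(0)$ and $\omega=v(-\infty)$.
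Let $\pi_t\xi$ be the point where the geodesic from $\omega$ to $\xi$ meets
the horosphere about $\omega$ through $v(t)$. Then
$\eta_v(\xi,\zeta)=e^{-l}$, where $l$ is the last time at which $\pi_t\xi$ and
$\pi_t\zeta$ are within distance $1$ along the horosphere. Up to bounded
factors one may use the distance $d$ here instead, and
\begin{equation}\label{inversion}
\eta_v(\xi,\zeta)\asymp
\frac{\rho_x(\xi,\zeta)}{\rho_x(\xi,\omega)\,\rho_x(\zeta,\omega)} .
\end{equation}
The same construction with rays from $x$ gives $\rho_x$ up to a bounded
factor.

Both metrics are \emph{doubling}: the cardinality of an $\epsilon r$-separated
subset of a ball of radius $r$ is bounded in terms of $\epsilon$. Indeed,
measure with $e^{-l}$, defined using $d$. Then $\pi_{t+s}$ sends an
$e^{-t-s}$-separated subset of a ball of radius $e^{-t}$ to a $1$-separated
subset of a ball of radius $s+1$ in $\tM$, and volume comparison applies.

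Condition \eqref{qc} for $f:S_\infty\to S^2$ may be read with visual metrics
on both sides, or with $\eta_v$ and the Euclidean metric on
$S^2\setminus\{f\omega\}$. These may also be replaced by bi-Lipschitz
equivalent distances, such as the others in \cite[\S3]{Hou}. The following
known lemma (compare \cite{TV} and \cite[Theorem 10.19]{Hei}) is all that we
need from \eqref{qc}. We include a proof that covers every reading.

\begin{lem}\label{qm}
A quasi-conformal homeomorphism $f:S_\infty\to S^2$ is quasi-M\"obius. That
is, there is an increasing homeomorphism $\theta$ of $[0,\infty)$ such that,
for any four distinct points,
\begin{equation}\label{eq-qm}
[f\xi_1,f\xi_2,f\zeta_1,f\zeta_2]\le\theta([\xi_1,\xi_2,\zeta_1,\zeta_2]).
\end{equation}
The same holds for $f^{-1}$.
\end{lem}

\begin{proof}
Write $|p-q|$ for the distance on either side. By \eqref{qc},
$|p-q|<|p-w|$ implies $|fp-fq|\le\kappa|fp-fw|$. Hence, for some $H\ge1$, both
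$f$ and $f^{-1}$ have the property
\begin{equation}\label{weak}
H|p-q|\le|p-w|\quad\Longrightarrow\quad|fp-fq|\le H|fp-fw| .
\end{equation}
This property survives bi-Lipschitz changes of distance, with a new $H$.

Let $r=|p-w|>0$ and $|p-q|\le tr$. By connectedness there is a chain
$p=z_0,\dots,z_n$, with steps at most $r/(2H)$, that ends at $q$ or outside
$B(p,Htr)$. Take $n$ minimal. Non-consecutive points are then more than
$r/(2H)$ apart, so doubling bounds $n$ in terms of $t$. Each $z_i$ is at
distance at least $r/2$ from $p$ or from $w$, so \eqref{weak} gives
$|fz_i-fz_{i+1}|\le H(|fz_i-fp|+|fp-fw|)$. Therefore
\[
|fp-fq|\le H|fp-fz_n|\le H(1+H)^n|fp-fw|\le C(t)\,|fp-fw| .
\]
The same bound for $f^{-1}$ shows that the best $C(t)$ tends to $0$ with $t$,
and conversely. This says that $f$ and $f^{-1}$ are quasi-symmetric, and
quasi-symmetric maps of metric spaces are quasi-M\"obius
\cite[Theorem 3.2]{Vai}. If the metric is $\eta_v$, then \eqref{inversion}
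converts its cross-ratios to those of $\rho_x$ up to a bounded factor, and
\eqref{eq-qm} extends to $\omega$ by continuity.
\end{proof}

We take $\theta(1)\ge1$. Then \eqref{eq-qm} also holds when $\zeta_1=\xi_2$ or
$\zeta_2=\xi_1$, since both cross-ratios are then $1$.

\medskip
\noindent\textbf{Triples.}
Let $f$ be as in Theorem \ref{strong}, and let $\G$ act on $\Hh$ through
$\G'$. We relate $\tM$ to $\Hh$ by the familiar device of boundary triples,
see for instance \cite{Pau}. For a set $T$ of three distinct boundary points
put
\[
h_T(x)=\max\{(\xi|\zeta)_x:\ \xi,\zeta\in T,\ \xi\ne\zeta\},
\]
so that $T$ is $e^{-h_T(x)}$-separated for $\rho_x$. For $x\in\tM$ and
$y\in\Hh$ put
\[
\delta(x,y)=\inf_{T\subset S_\infty}\max\{h_T(x),h_{fT}(y)\}.
\]
This function is nonnegative and invariant under the diagonal action of $\G$.
By \eqref{base} it is $1$-Lipschitz in each variable.

\begin{lem}\label{slices}
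For each $x\in\tM$ there is $y_x\in\Hh$ with $\delta(x,y_x)\le1$. For each
$r$, the sets $\{y:\delta(x,y)<r\}$ and $\{x:\delta(x,y)<r\}$ have diameters
bounded independently of $x$ and $y$ respectively.
\end{lem}

\begin{proof}
Let $T$ consist of the endpoints of three rays from $x$ at mutual angles
$2\pi/3$, and let $y_x$ be the center of the ideal triangle with vertices
$fT$. By \eqref{angle}, both $h_T(x)$ and $h_{fT}(y_x)$ are at most
$\log(2/\sqrt3)<1$.

Next we show that in either space, for every triple $T$,
\begin{equation}\label{center}
d(x,x')\le2h_T(x)+h_T(x')+\log4 .
\end{equation}
Let $\xi$ be the endpoint of the ray from $x$ through $x'$. At least two
points $\zeta\in T$ have $\rho_x(\xi,\zeta)\ge\frac12e^{-h_T(x)}$. Since
$(x'|\zeta)_x\le(\xi|\zeta)_x$, each of them satisfies
\[
B_\zeta(x',x)=d(x,x')-2(x'|\zeta)_x\ge d(x,x')-2h_T(x)-\log4 .
\]
Applying \eqref{base} to these two points gives \eqref{center}.

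Now let the triples $T$ and $T'$ witness $\delta(x,y)<r$ and $\delta(x,y')<r$,
and put $\epsilon=e^{-r}$. Take distinct $\xi_1,\xi_2\in T'$. Each $f\xi_i$ is
at $\rho_y$-distance at least $\epsilon/2$ from two of the points of $fT$. So
there are distinct $\zeta_1,\zeta_2\in T$ with
$\rho_y(f\xi_i,f\zeta_i)\ge\epsilon/2$. Computing cross-ratios at $y$ and at
$x$, we get
\[
\frac{\epsilon^2/4}{\rho_y(f\xi_1,f\xi_2)}
\le[f\xi_1,f\xi_2,f\zeta_1,f\zeta_2]
\le\theta([\xi_1,\xi_2,\zeta_1,\zeta_2])\le\theta(\epsilon^{-2}).
\]
Thus $h_{fT'}(y)$ is bounded in terms of $r$ and $\theta$. As
$h_{fT'}(y')<r$, inequality \eqref{center} bounds $d(y,y')$. The same argument
with $f^{-1}$ treats the other family of sets.
\end{proof}

\noindent\textbf{Averaging.}
Theorem \ref{transfer} is an equivariant version of the invariance of
recurrence under rough isometries, due to Kanai \cite{Kan}; see also
\cite{CS}. We average in the universal covers, so the injectivity radii of $M$
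and $N$ play no role.

\begin{proof}[Proof of Theorem \ref{transfer}]
Below, $C$ denotes constants depending only on $\tM$ and $f$. By Lemma
\ref{slices} there is $R$ such that the balls $U_x=B(y_x,R)$ satisfy
\[
\{y:\delta(x,y)<4\}\subset U_x\subset\{y:\delta(x,y)<R+1\}.
\]
Define $\G$-invariant kernels
\[
k_0=\max\{3-\delta,0\},\qquad
k(x,y)=\frac{k_0(x,y)}{\int_{\Hh}k_0(x,z)\,dz}.
\]
The denominator is bounded below, because $k_0(x,\cdot)\ge1$ on $B(y_x,1)$. If
$d(x,x')<1$, then $k_0(x,\cdot)$ and $k_0(x',\cdot)$ vanish outside $U_x$ and
differ by at most $d(x,x')$. Hence $k(x,\cdot)-k(x',\cdot)$ vanishes outside
$U_x$, is bounded by $C\,d(x,x')$, and has integral zero.

Let $\varphi$ be a compactly supported Lipschitz function on $N$, lifted to
$\Hh$. The function
\[
\psi(x)=\int_{\Hh}k(x,y)\varphi(y)\,dy
\]
descends to $M$. If $\bar\varphi$ is the mean of $\varphi$ on $U_x$ and
$d(x,x')<1$, then
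\[
|\psi(x)-\psi(x')|\le C\,d(x,x')\int_{U_x}|\varphi-\bar\varphi| .
\]
So $\psi$ is Lipschitz, and the Poincar\'e inequality on a hyperbolic ball of
radius $R$ gives, almost everywhere,
\[
|\nabla\psi(x)|^2\le C\int_{\{y:\,\delta(x,y)<R+1\}}|\nabla\varphi(y)|^2\,dy .
\]
Let $F\subset\tM$ and $F'\subset\Hh$ be Borel fundamental domains. Both
$F\times\Hh$ and $\tM\times F'$ are fundamental domains for the diagonal
action. We integrate the last inequality over $F$ and pass from the first
domain to the second:
\begin{equation}\label{energy}
\begin{split}
\int_M|\nabla\psi|^2
&\le C\int_{F'}|\nabla\varphi(y)|^2\,\vol\{x:\delta(x,y)<R+1\}\,dy\\
&\le C\int_N|\nabla\varphi|^2 .
\end{split}
\end{equation}
The volumes are bounded by Lemma \ref{slices} and $K\ge-b^2$.

Since $\delta$ is Lipschitz, Lemma \ref{slices} also shows that, on
$\{k>0\}$, each variable stays in a bounded set whenever the other does.
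Consequently $\psi$ has compact support in $M$. Likewise, for each compact
$A\subset M$ there is a compact $A'\subset N$ such that $\psi=1$ on $A$
whenever $\varphi=1$ on $A'$. By \eqref{energy}, the criterion of Proposition
\ref{capacity} passes from $N$ to $M$.
\end{proof}

\section{Part I of Theorems \ref{main} and \ref{strong}}\label{sec-one}

Fix $o\in\tM$ and write $B_\xi=B_\xi(\cdot,o)$. This function is $C^2$, and
$-\nabla B_\xi$ is the unit vector field pointing to $\xi$. Hessian comparison
\cite{HI} gives
\begin{equation}\label{hess}
g-dB_\xi^2\le\Hess B_\xi\le b\,(g-dB_\xi^2),
\qquad\text{hence}\quad\Delta B_\xi\ge2 .
\end{equation}
The Patterson--Sullivan construction \cite{Sul79,Yue} gives a probability
measure $\mu$ with support $\Lambda_\G$ such that the measures
$\mu_x=e^{-D_\G B_\xi(x)}\mu$ satisfy $\gamma_*\mu_x=\mu_{\gamma x}$ for all
$\gamma\in\G$.

The next proof ends with the equality case of \eqref{hess}. This is a familiar
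last step in rigidity theorems for closed manifolds; compare
\cite{LW,JZ,JWZ}.

\begin{prop}\label{curvature}
If $M$ is recurrent and $\Lambda_\G=S_\infty$, then $D_\G\ge2$. If moreover
$D_\G=2$, then $K\equiv-1$.
\end{prop}

\begin{proof}
Suppose that $D=D_\G\le2$. The total mass
\[
u(x)=\int_{S_\infty}e^{-DB_\xi(x)}\,d\mu(\xi)
\]
is positive and $\G$-invariant. The bounds \eqref{hess} allow us to
differentiate under the integral sign:
\[
\Delta u=D\int_{S_\infty}(D-\Delta B_\xi)\,e^{-DB_\xi}\,d\mu(\xi).
\]
The integrand is nonpositive. By recurrence $u$ is constant, so at each $x$
the integrand vanishes for $\mu$-almost every $\xi$. Hence, for $\mu$-almost
every $\xi$, we have $\Delta B_\xi=D$ on a countable dense subset of $\tM$,
and so everywhere. By \eqref{hess}, $D=2$.

For such a $\xi$, the function $B_\xi$ is smooth by elliptic regularity. The
form $\Hess B_\xi-(g-dB_\xi^2)$ is nonnegative and has trace zero, so it
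vanishes. Bochner's formula now reads
\[
0=\tfrac12\Delta|\nabla B_\xi|^2
=|\Hess B_\xi|^2+\Ric(\nabla B_\xi,\nabla B_\xi)
=2+\Ric(\nabla B_\xi,\nabla B_\xi).
\]
These $\xi$ are dense in $S_\infty$, because $\mu$ has full support. At each
point the vectors $\nabla B_\xi$ are therefore dense in the unit sphere, and
$\Ric=-2g$. Together with $K\le-1$ this gives $K\equiv-1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{strong}, part I]
In both theorems $\G'$ is torsion-free and acts minimally on $S^2$, being
conjugate to $\G$. So $\Lambda_{\G'}=S^2$. By Theorem \ref{canary}, the
hypotheses of Theorem \ref{main} imply those of Theorem \ref{strong}. Under
the latter, $M$ is recurrent by Theorem \ref{transfer}. Proposition
\ref{curvature}, applied to $M$ and to $N$, gives $D_\G\ge2$ and
$D_{\G'}\ge2$. Finally $D_{\G'}\le2$, since balls of radius $r$ in $\Hh$ have
volume $O(e^{2r})$.
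\end{proof}

\section{Part II of Theorems \ref{main} and \ref{strong}}\label{sec-two}

What remains is the recurrent case of Sullivan's theorem \cite{Sul81}, which
we prove directly. In the usual blow-up argument one rescales at a point that
is both a Lebesgue point of the Beltrami differential and a conical limit
point, and obtains an invariant differential that is constant in some affine
coordinate; see \cite{Tuk} and \cite[Chapter 2]{McM}. We reach the same
contradiction by taking an infimum of harmonic functions, which avoids any
appeal to the measure of the conical limit set.

\begin{prop}\label{mobius}
Suppose that $\tM=\Hh$, that $\G\subset\PSL$, and that $M$ is recurrent. Let
$f$ be an orientation-preserving homeomorphism of $S^2$, quasi-conformal in
the classical sense, with $f\G f^{-1}\subset\PSL$. Then $f\in\PSL$.
\end{prop}

\begin{proof}
The Beltrami differential $\beta=(f_{\bar z}/f_z)\,d\bar z/dz$ is measurable
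and satisfies $|\beta|\le1$. It is $\G$-invariant by the chain rule, and $f$
is M\"obius if $\beta=0$ almost everywhere; see \cite{Ahl}. Consider the
M\"obius-invariant family of differentials
\[
\mathcal P=\{\gamma^*(c\,d\bar z/dz):\
\gamma\in\PSL,\ c\in\mathbb C,\ |c|\le1\}.
\]
Every M\"obius map is a rotation of $S^2$ followed by an affine map, and an
affine map only changes the argument of $c$. So it suffices to let $\gamma$
range over rotations, and $\mathcal P$ is compact in $L^1$.

The modulus of a Beltrami differential is a well-defined function on $S^2$.
With $\sigma_y$ the visual probability measure at $y\in\Hh$, put
\[
E(y)=\min_{\nu\in\mathcal P}\int_{S^2}|\beta-\nu|\,d\sigma_y .
\]
The integrals are harmonic functions of $y$ with values in $[0,2]$, and hence
equicontinuous. Their infimum $E$ is therefore continuous and superharmonic.
It is $\G$-invariant because $\beta$ and $\mathcal P$ are. By recurrence, $E$
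is constant.

Let $z_0\in\mathbb C$ be a Lebesgue point of the coefficient $\beta(z)$.
Taking $\nu=\beta(z_0)\,d\bar z/dz$, we get in the upper half-space model
\[
E(z_0,t)\le\frac1\pi\int_{\mathbb C}
\frac{t^2\,|\beta(z)-\beta(z_0)|}{(t^2+|z-z_0|^2)^2}\,dA(z)
\longrightarrow0\qquad(t\to0).
\]
So $E\equiv0$, which means that $\beta\in\mathcal P$.

In the coordinate $w=1/z$ we have $d\bar z/dz=(w/\bar w)^2\,d\bar w/dw$. Thus
a nonzero element of $\mathcal P$ has exactly one point of discontinuity, and
no change on a null set removes it. If $\beta$ were nonzero, $\G$ would fix
this point. Since $\G$ is non-elementary, $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}, part II]
Let $D_\G=2$. By Theorem \ref{transfer} and Proposition \ref{curvature}, $M$
is recurrent and $K\equiv-1$. Identify $\tM$ isometrically with $\Hh$,
composing with a reflection if necessary so that $f$ preserves orientation.
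Then $\G=f^{-1}\G'f$ also preserves orientation, so $\G\subset\PSL$. By Lemma
\ref{qm}, $f$ is a quasi-M\"obius homeomorphism of $S^2$, hence
quasi-conformal in the classical sense. Proposition \ref{mobius} gives
$f\in\PSL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part II]
By part I, Theorem \ref{strong} applies and $D_{\G'}=2$. If (ii) holds, then
$D_\G=2$, and the preceding proof gives (i) with $\gamma=f^{-1}$.

Conversely, assume (i). Then $D_\G=D_{\G'}=2$. In the upper half-space model
with $v(-\infty)=\infty$, the metric $\eta_v$ is a constant multiple of the
Euclidean metric on $\mathbb C$. Since $\Lambda_\G=S^2$, the $2$-dimensional
Hausdorff measure of $B(\xi,r)\cap\Lambda_\G$ is a constant multiple of $r^2$.
So $\G$ is Hausdorff-conservative, and (ii) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahl} L. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed.,
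Amer. Math. Soc., 2006.

\bibitem{BCG} G. Besson, G. Courtois and S. Gallot, Entropies et rigidit\'es
des espaces localement sym\'etriques de courbure strictement n\'egative,
\emph{Geom. Funct. Anal.} 5 (1995), 731--799.

\bibitem{BK} M. Bonk and B. Kleiner, Rigidity for quasi-M\"obius group
actions, \emph{J. Differential Geom.} 61 (2002), 81--106.

\bibitem{Bou95} M. Bourdon, Structure conforme au bord et flot g\'eod\'esique
d'un CAT$(-1)$-espace, \emph{Enseign. Math.} 41 (1995), 63--102.

\bibitem{Bou96} M. Bourdon, Sur le birapport au bord des CAT$(-1)$-espaces,
\emph{Publ. Math. IH\'ES} 83 (1996), 95--104.

\bibitem{BS} S. Buyalo and V. Schroeder, \emph{Elements of Asymptotic
Geometry}, European Math. Soc., 2007.

\bibitem{Can} R. Canary, Ends of hyperbolic $3$-manifolds, \emph{J. Amer.
Math. Soc.} 6 (1993), 1--35.

\bibitem{Can2} R. Canary, Marden's Tameness Conjecture: history and
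applications, arXiv:1008.0118.

\bibitem{CS} T. Coulhon and L. Saloff-Coste, Vari\'et\'es riemanniennes
isom\'etriques \`a l'infini, \emph{Rev. Mat. Iberoamericana} 11 (1995),
687--726.

\bibitem{Gri} A. Grigor'yan, Analytic and geometric background of recurrence
and non-explosion of the Brownian motion on Riemannian manifolds, \emph{Bull.
Amer. Math. Soc.} 36 (1999), 135--249.

\bibitem{Ham} U. Hamenst\"adt, Entropy-rigidity of locally symmetric spaces of
negative curvature, \emph{Ann. of Math.} 131 (1990), 35--51.

\bibitem{Hei} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces},
Springer, 2001.

\bibitem{HI} E. Heintze and H.-C. Im Hof, Geometry of horospheres, \emph{J.
Differential Geom.} 12 (1977), 481--491.

\bibitem{Hou} Y. Hou, Quasi-conformal rigidity of negatively curved three
manifolds, arXiv:math/0211440.

\bibitem{JWZ} K. Jin, X. Wang and B. Zhu, Cheeger constant rigidity for
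cocompact negatively curved manifolds, arXiv:2609.05798.

\bibitem{JZ} K. Jin and B. Zhu, McKean rigidity for cocompact negatively
curved manifolds and the $p$-Laplacian, arXiv:2608.00944.

\bibitem{Kan} M. Kanai, Rough isometries and the parabolicity of Riemannian
manifolds, \emph{J. Math. Soc. Japan} 38 (1986), 227--238.

\bibitem{LW} F. Ledrappier and X. Wang, An integral formula for the volume
entropy with applications to rigidity, \emph{J. Differential Geom.} 85 (2010),
461--477.

\bibitem{McM} C. McMullen, \emph{Renormalization and $3$-Manifolds which Fiber
over the Circle}, Ann. of Math. Studies 142, Princeton, 1996.

\bibitem{Pau} F. Paulin, Un groupe hyperbolique est d\'etermin\'e par son
bord, \emph{J. London Math. Soc.} 54 (1996), 50--74.

\bibitem{Sul79} D. Sullivan, The density at infinity of a discrete group of
hyperbolic motions, \emph{Publ. Math. IH\'ES} 50 (1979), 171--202.

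\bibitem{Sul81} D. Sullivan, On the ergodic theory at infinity of an arbitrary
discrete group of hyperbolic motions, in \emph{Riemann Surfaces and Related
Topics}, Ann. of Math. Studies 97, Princeton, 1981, 465--496.

\bibitem{Tuk} P. Tukia, Differentiability and rigidity of M\"obius groups,
\emph{Invent. Math.} 82 (1985), 557--578.

\bibitem{TV} P. Tukia and J. V\"ais\"al\"a, Quasisymmetric embeddings of
metric spaces, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 5 (1980), 97--114.

\bibitem{Vai} J. V\"ais\"al\"a, Quasim\"obius maps, \emph{J. Analyse Math.} 44
(1984/85), 218--234.

\bibitem{Yue} C. Yue, The ergodic theory of discrete isometry groups on
manifolds of variable negative curvature, \emph{Trans. Amer. Math. Soc.} 348
(1996), 4965--5005.

\end{thebibliography}

\end{document}
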